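\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let\c@equation=\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\newcommand{\HH}{{\bf H}}
\newcommand{\RR}{{\bf R}}
\newcommand{\MM}{{\bf M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{On the Margulis constant\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Margulis constant for discrete groups acting on $\HH^n$ tends to $0$ as $n\to\infty$. We prove that one generator of bounded rank prevents this decay. For each $k$ there is a constant $c_k>0$, independent of $n$, such that if $\langle f,g\rangle$ is discrete and nonelementary and $f-I$ has rank at most $k$, then $f$ or $g$ moves any given point by at least $c_k$. Nothing is assumed about $g$, and further generators are allowed. When $f$ is a rotation of order $m\geq 8$ we find the best constant, and it is the same in all dimensions. We also prove an inequality of J{\o}rgensen type which does not depend on $n$ and makes no exception for elliptic elements.
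\end{abstract}

\section{Introduction}

Let $(\cdot,\cdot)$ be the Lorentz form on $\RR^{n,1}$, let $\HH^n$ be the upper sheet of the hyperboloid $(x,x)=-1$, and let $h$ be the hyperbolic metric, so that $\cosh h(x,y)=-(x,y)$. We regard the group $\MM(n)$ of all isometries of $\HH^n$ as a group of linear maps. Each $x\in\HH^n$ determines a euclidean norm
\[ |v|_x^2=(v,v)+2(v,x)^2, \]
whose operator norm satisfies $\|g\|_x=\|g^{-1}\|_x=e^{h(x,gx)}$ for $g\in\MM(n)$. For $f\in\MM(n)$ we set
\[ W(f)=(f-I)\RR^{n,1},\qquad \rk(f)=\dim W(f), \]
and call $\rk(f)$ the {\em rank} of $f$. If $f$ is elliptic, then $W(f)$ is positive definite and $\rk(f)$ is the codimension of the fixed set $\fix(f)=\HH^n\cap W(f)^\perp$. Reflections have rank 1. By a {\em rotation} we mean an elliptic element of rank 2.

A discrete group $G\subset\MM(n)$ is {\em elementary} if its limit set $L(G)$ has at most two points. If $G$ is nonelementary, we say that $f\in G$ is {\em essential} if it moves some point of $L(G)$. The remaining elements form the largest finite normal subgroup of $G$. In a nonelementary group $\langle f,g\rangle$ both generators are essential, since otherwise the group would be virtually cyclic.

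The {\em Margulis constant} $\mu_n$ is the largest number such that, for all discrete $G\subset\MM(n)$ and all $x$, the elements $g\in G$ with $h(x,gx)<\mu_n$ generate an elementary group. The lower bounds in \cite{BGS} and, for torsion free groups, in \cite{K} decay at least exponentially with $n$. Some decay is unavoidable, because Kapovich has constructed free groups $\langle f,g\rangle$ which show that
\begin{equation}\label{kap}
\mu_n\leq C/\sqrt n;
\end{equation}
see \cite[\S 5]{Be}. In dimension 3, Gehring and Martin obtained sharp estimates by placing a hypothesis on just one of the two generators \cite{GM2}.

\begin{theorem}[Gehring and Martin]\label{gm}
Let $f,g$ generate a nonelementary Kleinian group, with $f$ parabolic or of finite order $m\geq3$. Then $\max\{h(x,fx),h(x,gx)\}\geq .1829\ldots$ for all $x\in\HH^3$. For $m\geq7$ the best lower bound is
\[ c(m)={\rm arccosh}\left(\frac{5-2\sin^2(\pi/m)}{4+2\sin^2(\pi/m)}\right). \]
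\end{theorem}

Our main result is that, in spite of (\ref{kap}), a hypothesis on one generator gives a bound in all dimensions at once.

\begin{theorem}\label{two}
For each $k\geq1$ there is a constant $c_k>0$ with the following property. If $n\geq 2$, if $\langle f,g\rangle\subset\MM(n)$ is discrete and nonelementary, and if $\rk(f)\leq k$, then
\[ \max\{h(x,fx),h(x,gx)\}\geq c_k \]
for all $x\in\HH^n$.
\end{theorem}

This follows from a form of the Margulis lemma in which the rank of a single element takes the place of the dimension.

\begin{theorem}\label{main}
For each $k\geq 1$ there is a constant $c_k>0$ with the following property. If $n\geq2$ and if a discrete nonelementary group $G\subset\MM(n)$ is generated by elements which move a point $x$ less than $c_k$, then every essential $f\in G$ with $h(x,fx)<c_k$ has rank greater than $k$.
\end{theorem}

By (\ref{kap}) the constants $c_k$ must tend to 0. The word essential cannot be omitted, as one sees by adjoining to Kapovich's groups the reflection of $\HH^{n+1}$ in $\HH^n$. Our proof uses compactness and gives no numerical value for $c_k$, and it does not determine the order of $\mu_n$. In the next two results the constants are explicit. The first is a step in the proof of Theorem \ref{main}.

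\begin{theorem}\label{jor}
If $G\subset\MM(n)$ is discrete, nonelementary and generated by a finite set $S$, and if $f\in G$ is essential, then
\begin{equation}\label{jorineq}
\|f-I\|_x\,\max_{g\in S}\|g\|_x^2\geq .08
\end{equation}
for all $x\in\HH^n$.
\end{theorem}

\begin{theorem}\label{sharp}
If $\langle f,g\rangle\subset\MM(n)$ is discrete and nonelementary and if $f$ is a rotation of order $m\geq8$, then
\[ \max\{h(x,fx),h(x,gx)\}\geq c(m) \]
for all $x\in\HH^n$. Equality occurs for every $m\geq8$ and every $n\geq2$.
\end{theorem}

J{\o}rgensen's inequality \cite{J} was extended to higher dimensions by Martin \cite{Ma}, Friedland and Hersonsky \cite{FH} and Waterman \cite{W}. When $f$ is not elliptic, (\ref{jorineq}) follows from the commutator argument used in \cite{Ma}. For elliptic $f$, Martin's inequality involves the conjugates $g^ifg^{-i}$ with $i$ as large as the dimension. The reason is that a conjugate of $f$ may commute with $f$ without having the same fixed set, and so give no information. This is the difficulty in all the results above.

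We record two consequences. The first concerns uniform exponential growth, for which the usual bounds depend on the dimension through $\mu_n$; see \cite{BF}.

\begin{corollary}\label{growth}
For each $k$ there is an integer $N_k$ with the following property. If a finite symmetric set $S$ generates a discrete nonelementary subgroup of $\MM(n)$ and contains an essential element of rank at most $k$, then two words in $S$ of length at most $N_k$ freely generate a free semigroup.
\end{corollary}

McMullen proved that an element of a Coxeter group has spectral radius 1 or at least Lehmer's number \cite{Mc}. We obtain a gap of this kind for lattice automorphisms which need not be products of reflections. A {\em root} of an integral lattice is a vector $r$ in it with $(r,r)\in\{1,2\}$.

\begin{corollary}\label{salem}
There is an absolute constant $\tau>1$ with the following property. If a loxodromic $g\in\MM(n)$ preserves an integral lattice in $\RR^{n,1}$ and if its axis crosses the hyperplane $r^\perp$ for some root $r$, then the spectral radius of $g$ is at least $\tau$.
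\end{corollary}

Theorems \ref{jor} and \ref{sharp} are proved in \S3 and \S4. In both we project $x$ onto the common fixed set of a commuting family of conjugates of $f$ and show that the family can be enlarged. For Theorem \ref{main} we pass in \S5 to a limit of counterexamples, which acts on a hyperbolic space of possibly infinite dimension, and we take weak limits of translates of $W(f)$. There are then two cases.

\medskip
1. The weak limits span, in pairs, positive definite subspaces.

2. The span of some pair contains a null vector.

\medskip
\noindent These are excluded in \S6 and \S7. The corollaries are derived in \S8.

\section{Preliminary results}

We use the following standard facts about discrete groups \cite{R}. Such a group is elementary if it is virtually nilpotent or preserves a nonempty finite subset of $\partial\HH^n$, and an elementary group is virtually abelian. An infinite subgroup of $G$ has limit set $L(G)$ if it is normal or if $G$ is elementary.

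The first lemma combines classical arguments of Zassenhaus and Frobenius.

\begin{lemma}\label{zass}
Suppose that $\langle a,b\rangle$ is discrete and that $\|a-I\|_x$ and $\|b-I\|_x$ are at most $1/4$. Then $\langle a,b\rangle$ is nilpotent. If $a$ and $b$ are elliptic, they commute.
\end{lemma}
\pf If $\|g-I\|_x\leq1/4$, then
\[ \|[a,g]-I\|_x\leq 2\|a-I\|_x\|g-I\|_x\|a\|_x\|g\|_x\leq\tfrac{25}{32}\|g-I\|_x, \]
and likewise with $b$ in place of $a$. By discreteness all sufficiently long iterated commutators in $a$ and $b$ are trivial, so the group is nilpotent.

If $a$ and $b$ are elliptic, this nilpotent group is generated by elements of finite order and is finite. We may then regard $a$ and $b$ as unitary matrices with eigenvalues within $1/4$ of 1. Let $a_0=a$ and $a_{j+1}=[a_j,b]$. Then $\|a_j-I\|\leq1/4$ for all $j$, and $a_j=I$ for large $j$. Suppose that $a_{j+1}$ commutes with $b$. Then so does $a_jba_j^{-1}$, and hence for each eigenspace $E$ of $b$ the space $a_jE$ is the sum of its intersections with the eigenspaces of $b$. Since $a_j$ maps no nonzero vector to an orthogonal one, $a_jE=E$. Thus $a_j$ commutes with $b$, and by descending induction so does $a$. $\Box$

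\begin{lemma}\label{ell}
Let $f$ be elliptic with a fixed point $p$, and suppose that its eigenvalues lie within $\eta$ of $1$. If $d=h(x,fx)$, then
\begin{eqnarray}
2\sinh(d/2)&\leq&\eta\sinh h(x,p),\label{disp}\\
\|f-I\|_x&\leq&\eta+d+e^d-1.\label{norm}
\end{eqnarray}
\end{lemma}
\pf For $x,y\in\HH^n$ we have
\begin{equation}\label{chord}
(x-y,x-y)=4\sinh^2(h(x,y)/2).
\end{equation}
The component of $x$ in $p^\perp$ has length $\sinh h(x,p)$, and (\ref{disp}) follows.

Let $\alpha,\sigma,\sigma'$ be the translations along geodesics which carry $x$ to $fx$, $p$ to $x$ and $p$ to $fx$, respectively. Then $\sigma'=f\sigma f^{-1}$, so that
\[ f=\alpha\cdot(\alpha^{-1}\sigma'\sigma^{-1})\cdot(\sigma f\sigma^{-1}). \]
The last two factors fix $x$, and the third is within $\eta$ of $I$. The second rotates through the area of the triangle $p,x,fx$, and the area of a hyperbolic triangle does not exceed the length of any side. Finally $\|\alpha-I\|_x=e^d-1$. $\Box$

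\begin{lemma}\label{proj}
If $f$ preserves a totally geodesic subspace $F$ and if $q$ is the point of $F$ nearest to $x$, then
\[ \sinh(h(x,fx)/2)\geq\cosh h(x,q)\,\sinh(h(q,fq)/2). \]
\end{lemma}
\pf Write $x=\cosh h(x,q)\,q+w$, where $w$ lies in the positive definite invariant subspace $F^\perp$, and apply (\ref{chord}). $\Box$

\bigskip

If a finite set $S$ generates a discrete nonelementary group, then the function $\max_{s\in S}h(y,sy)$ tends to $\infty$ as $y\to\partial\HH^n$, since otherwise $S$ would fix a boundary point. It therefore has a positive minimum. A point where the minimum is attained will be called a {\em center} for $S$. The next lemma is in the spirit of the estimates for joint displacement in \cite{BF}.

\begin{lemma}\label{center}
Let a finite symmetric set $S$ generate a discrete nonelementary group $G$, let $x$ be a center for $S$, and let $\epsilon=\max_{s\in S}h(x,sx)$. For each $v\in x^\perp$ and $\delta>0$ there exists $g\in G$ with
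\[ \delta\leq h(x,gx)\leq\delta+\epsilon,\qquad (v,gx)\geq0. \]
\end{lemma}
\pf We first note that for each $v\in x^\perp$ some $s\in S$ has $h(x,sx)=\epsilon$ and $(v,sx)\geq0$. Otherwise, for every $s\in S$ with $h(x,sx)=\epsilon$, the vector $-v$ would make an acute angle with the directions from $x$ to both $sx$ and $s^{-1}x$. A small motion of $x$ in the direction $-v$ would then reduce the maximum.

It follows that for each vector $w$ with $(w,x)>0$ some $s\in S$ satisfies $(w,sx)\geq\cosh\epsilon\,(w,x)$. Apply this next to $s^{-1}w$, and continue. We obtain products $g_j=s_1\cdots s_j$ with
\[ (w,g_jx)\geq(\cosh\epsilon)^j(w,x). \]
The points $g_jx$ are unbounded, and consecutive ones are at most $\epsilon$ apart. Hence some $g=g_j$ has $\delta\leq h(x,gx)\leq\delta+\epsilon$ and $(w,gx)>0$. Take $w=v-tx$ and let $t$ decrease to 0. Only finitely many $g$ can occur, so one of them has $(v,gx)\geq0$. $\Box$

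\section{Case where $f$ is near the identity}

Here we prove Theorem \ref{jor}. We may assume that $S$ is symmetric and contains $I$. Let
\[ \eta=\|f-I\|_x,\qquad \rho=\max_{s\in S}h(x,sx), \]
and suppose that $\eta e^{2\rho}<.08$. Then $\|sfs^{-1}-I\|_x<.08$ for each $s\in S$.

If $f$ has infinite order, then $\langle f,sfs^{-1}\rangle$ is elementary by Lemma \ref{zass}. Hence each $s\in S$ preserves the finite set $L(\langle f\rangle)$, and $G$ is elementary. So $f$ is elliptic.

Let $D_j$ be the set of conjugates of $f$ by words in $S$ of length at most $j$. We show by induction that the elements of $D_j$ commute. For $j=1$ this follows from Lemma \ref{zass}.

Suppose that it holds for some $j\geq1$. Then $D_{j-1}$ generates a finite group. Let $F$ be its fixed set, let $q$ be the point of $F$ nearest to $x$, and let $R=h(x,q)$. Take $a\in D_{j+1}$. We have $s^{-1}as\in D_j$ for some $s\in S$, and also $s^{-1}D_{j-1}s\subset D_j$. Thus $a$ commutes with $D_{j-1}$ and preserves $F$. Next $a\in wD_{j-1}w^{-1}$ for a word $w$ of length at most 2. So $a$ fixes $wq$, and $h(x,wq)\leq R+2\rho$. By Lemma \ref{proj} and (\ref{disp}),
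\[ h(q,aq)\leq 2\sinh(h(q,aq)/2)\leq\eta\,\frac{\sinh(R+2\rho)}{\cosh R}\leq\eta e^{2\rho}<.08. \]
This bound does not depend on $R$. From (\ref{norm}) we get
\[ \|a-I\|_q\leq .16+e^{.08}-1<1/4 \]
for every $a\in D_{j+1}$. Lemma \ref{zass}, applied at $q$, completes the induction.

The normal closure of $f$ is therefore abelian. Since $G$ is nonelementary, it is finite, and $f$ is not essential. This contradiction proves (\ref{jorineq}). $\Box$

\section{Case where $f$ is a rotation of order $m\geq8$}

We turn to Theorem \ref{sharp}. Let $s=\sin^2(\pi/m)$ and $\rho=c(m)$, and define $a,b,\delta>0$ by
\[ \cosh(b/2)=\frac1{2\sqrt s},\qquad a^2=\sinh^2\delta=\frac{1-4s}{4s(2+s)}. \]
Direct calculation gives
\begin{equation}\label{ident}
\sinh(\rho/2)=\sqrt s\,\sinh\delta,\qquad b=2\delta+\rho.
\end{equation}
The collar theorem of Gehring and Martin \cite[Theorem 4.18]{GM1} states that if two elliptics of order $m\geq7$ in a Kleinian group have axes with disjoint closures, then these axes are at distance at least $b$. It extends to $\HH^n$ with one new possibility.

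\begin{lemma}\label{tri}
Let $f_1,f_2$ be rotations of order $m\geq8$ in a discrete group. Then $W(f_1)$ and $W(f_2)$ are equal or orthogonal, or else the distance between $\fix(f_1)$ and $\fix(f_2)$ is at least $b$.
\end{lemma}
\pf We may suppose that $n\geq4$. The group $\langle f_1,f_2\rangle$ preserves every subspace which contains $W=W(f_1)+W(f_2)$, and it fixes $W^\perp$ pointwise. Recall that in a virtually abelian subgroup of ${\rm SO}(3)$ all elements of order $m$ have the same axis.

If $W$ is positive definite, we have a finite subgroup of ${\rm SO}(4)$. In each factor of ${\rm SO}(4)/\{\pm I\}={\rm SO}(3)\times{\rm SO}(3)$ the images of $f_1,f_2$ have order $m$. Hence $f_1,f_2$ lie in one maximal torus, and $W(f_1),W(f_2)$ are equal or orthogonal.

If $W$ is degenerate, the group acts discretely on a horosphere $\RR^3$, with $f_1,f_2$ rotating about disjoint lines. It is virtually abelian, so the lines are parallel. This violates the crystallographic restriction.

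Otherwise $W$ lies in a subspace of signature $(3,1)$. On the corresponding $\HH^3$ we obtain a Kleinian group in which the axes of $f_1,f_2$ have disjoint closures. The orthogonal projection onto $\HH^3$ maps $\fix(f_i)$ to the axis of $f_i$ and does not increase distances. So the collar theorem applies. $\Box$

\begin{lemma}\label{calc}
For $0\leq d\leq\delta$,
\[ \cosh d\cosh\rho+\sqrt{\cosh^2d-a^{-2}\sinh^2d}\;\sinh\rho\leq\cosh(b-d). \]
\end{lemma}
\pf Equality holds at $d=\delta$. The radicand is $1+(1-a^{-2})\sinh^2d$. If $a\geq1$, the left side increases and the right side decreases. If $a<1$, the square root is concave while $\cosh(b-d)-\cosh d\cosh\rho$ is convex. So the right side minus the left side is convex. Its derivative at $\delta$ is
\[ \left((a^{-2}-2)\cosh\delta\tanh\rho-2a\right)\cosh\rho . \]
This is negative, because $a^2>.329$ for $m\geq8$, $\cosh\delta<\sqrt2$ and $\tanh\rho<3/5$. $\Box$

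\bigskip

\noindent{\bf Proof for Theorem \ref{sharp}.} Suppose that $f$ and $g$ both move $x$ less than $\rho$. Let $P_j=g^j\fix(f)$ and $W_j=g^jW(f)$. The angle of $f$ is at least $2\pi/m$, so $h(x,P_0)<\delta$ by (\ref{ident}).

Let $N\geq0$ be the largest integer such that $W_0,\ldots,W_N$ are pairwise orthogonal. Then $W_1,\ldots,W_{N+1}$ are pairwise orthogonal as well. Set $F=P_1\cap\cdots\cap P_N$, with $F=\HH^n$ if $N=0$. Let $q$ be the point of $F$ nearest to $x$, and let
\[ C=\cosh h(x,q),\qquad d=h(q,P_0),\qquad d'=h(q,P_{N+1}). \]
By orthogonality, $C\sinh d=\sinh h(x,P_0)\leq a$ and
\[ \cosh h(x,P_0\cap F)=C\cosh d,\qquad \cosh h(x,F\cap P_{N+1})=C\cosh d'. \]
Since $g$ maps $P_0\cap F$ onto $F\cap P_{N+1}$, the second of these distances exceeds the first by less than $\rho$. Hence
\[ \cosh d'<\cosh d\cosh\rho+\sqrt{\cosh^2d-C^{-2}}\;\sinh\rho\leq\cosh(b-d) \]
by Lemma \ref{calc}. Thus $P_0$ and $P_{N+1}$ are at distance at most $d+d'<b$. Lemma \ref{tri} and the choice of $N$ give $W_{N+1}=W_0$. The conjugates of $f$ then generate a finite group, since they all fix $P_0\cap F$. So $\langle f,g\rangle$ is virtually cyclic, a contradiction.

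The $(2,3,m)$ triangle group is generated by a rotation $f$ through $2\pi/m$ and a half turn $g$ whose centers in $\HH^2$ are $b/2$ apart. By (\ref{ident}), the point between the centers at distance $\delta$ from the first is moved exactly $\rho$ by both. This group extends to $\HH^n$ with $f$ a rotation, so the bound is attained. $\Box$

\section{A limit of counterexamples}

We begin the proof of Theorem \ref{main}. Call a triple $(G,S,x)$ {\em reduced} if $G$ is discrete and nonelementary, every element of $G$ other than $I$ is essential, $S$ is a finite symmetric generating set, and $x$ is a center for $S$ with $h(x,sx)\leq1$ for $s\in S$. For elliptic $f$, let $\Pi_f$ denote the orthogonal projection onto $W(f)$.

\begin{lemma}\label{finite}
Fix $k$. For each $r\geq1$ there are $t(r)>0$, an integer $Q(r)$ and a finite set $Z(r)\subset\RR$, all independent of $n$, with the following property. Let $(G,S,x)$ be reduced, let $y$ lie within distance $3$ of the orbit $Gx$, and let $f_1,\ldots,f_r\in G$ have rank at most $k$ and move $y$ less than $t(r)$. Then $\langle f_1,\ldots,f_r\rangle$ has order at most $Q(r)$, the space $W(f_1)+\cdots+W(f_r)$ is positive definite, and
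\[ \tr(\Pi_{f_1}\cdots\Pi_{f_r})\in Z(r). \]
\end{lemma}
\pf Some conjugate of $S$ moves $y$ by at most 7. So Theorem \ref{jor} gives
\begin{equation}\label{gap}
\|g-I\|_y\geq .08\,e^{-14}\qquad\mbox{for all } g\in G\setminus\{I\}.
\end{equation}
The group $\Gamma=\langle f_1,\ldots,f_r\rangle$ preserves the Lorentz subspace $\RR y+\sum W(f_i)$, which has dimension at most $rk+1$, and is trivial on its orthogonal complement. By compactness in $\MM(rk)$ and (\ref{gap}), the number of elements of $\Gamma$ which move $y$ by at most 1 has a bound $Q=Q(r)$. Let $t(r)=1/Q$. If $\Gamma$ had more than $Q$ elements, then more than $Q$ of them would be words of length at most $Q$, and these all move $y$ by at most 1. Hence $|\Gamma|\leq Q$.

Now $\Gamma$ fixes a point, so $\sum W(f_i)$ is positive definite. Up to equivalence there are only finitely many representations of dimension at most $rk$ of groups of order at most $Q$. Since $I-\Pi_{f_i}$ is the average of the powers of $f_i$, only finitely many traces occur. $\Box$

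\bigskip

Suppose from now on that Theorem \ref{main} fails for some $k$. Then there are discrete nonelementary groups $G_i\subset\MM(n_i)$, finite symmetric generating sets $S_i$, essential elements $f_i\in S_i$ of rank at most $k$, and points $x_i$ with
\[ \epsilon_i=\max_{s\in S_i}h(x_i,sx_i)\to0. \]
Restrict $G_i$ to the smallest totally geodesic subspace whose boundary contains $L(G_i)$. The kernel of the restriction consists of the elements which are not essential. Project $x_i$ to this subspace and then replace it by a center for $S_i$. Neither $\epsilon_i$ nor $\rk(f_i)$ increases. Thus we may assume that each $(G_i,S_i,x_i)$ is reduced and, after passing to a subsequence and decreasing $k$, that $\rk(f_i)=k\geq1$. By Lemma \ref{finite} we may also assume that $f_i$ has order at most $Q(1)$.

Fix a nonprincipal ultrafilter. Limits in $i$ and the words ``almost all $i$'' refer to it. Let $V$ be the Hilbert space ultraproduct of the spaces $(\RR^{n_i,1},|\cdot|_{x_i})$, that is, the space of bounded sequences modulo those whose norms tend to 0. It carries the limit form $(\cdot,\cdot)$ and contains the point $x=(x_i)$, and $x^\perp$ is a Hilbert space for this form. Let
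\[ \HH=\{y\in V:(y,y)=-1,\ (y,x)<0\}. \]
Each $y\in\HH$ is represented by points $y_i\in\HH^{n_i}$, and the norms $|\cdot|_y$ on $V$ are all equivalent. The sequences $g_i\in G_i$ with $h(x_i,g_ix_i)$ bounded induce a group $G$ of isometries of $\HH$. We set
\[ G_\delta=\{g\in G:h(x,gx)\leq\delta\} \]
and say that $y\in\HH$ is {\em admissible} if it lies within distance 2 of $Gx$.

For a linear map $u:\RR^k\to V$, define $u^*:V\to\RR^k$ by $(ua,v)=a\cdot u^*v$. We regard such maps as points of the Hilbert space $V^k$. Consider all sequences of isometries $u_i$ from $\RR^k$ onto spaces $W(f_i')$, where $f_i'$ is conjugate to $f_i$ in $G_i$ and
\[ |u_i^*x_i|=\sinh h(x_i,\fix(f_i')) \]
is bounded. Let $U\subset V^k$ be the set of their limits. It is invariant under $G$. For $u\in U$ and $y\in \HH$ we have $u^*u=I$, the number $|u^*y|$ is the hyperbolic sine of the distance from $y$ to $\HH\cap\ker u^*$, and
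\begin{equation}\label{frame}
|u|_y^2=k+2|u^*y|^2.
\end{equation}

We now choose some constants, which depend only on $k$. Let $Z$ be the union of the sets $Z(r)$ with $r\leq8k$. Consider the real symmetric $4k\times4k$ matrices $A$ such that $\tr(A^r)$ is a sum of $4^r$ elements of $Z$ for each $r=2,4,\ldots,8k$. These traces determine the eigenvalues of $A^2$, so the eigenvalues of all such $A$ form a finite set. Choose $\beta>0$ so that none of them lies in $[-\beta,0)$. Next choose an integer $M\geq(48k/\beta)^2$. Finally choose $c\in(0,1)$ with $3c<t(r)$ for all $r\leq\max\{8k,4M\}$.

For $y\in\HH$ let
\[ U(y)=\{u\in U:|u^*y|\leq c\}, \]
and let $K(y)$ be the weak closure of $U(y)$. By (\ref{frame}), $K(y)$ is weakly compact and $|u|_y\leq B=\sqrt{3k}$ on it. Weak limits do not in general preserve positivity of an indefinite form. The next lemma shows that here they do, because $Z$ is finite.

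\begin{lemma}\label{psd}
Let $y$ be admissible. If $2\leq r\leq8k$ and $u_1,\ldots,u_r\in K(y)$, then
\begin{equation}\label{trace}
\tr\big((u_1^*u_2)(u_2^*u_3)\cdots(u_r^*u_1)\big)\in Z.
\end{equation}
Moreover the ranges of any four members of $K(y)$ span a positive semidefinite subspace.
\end{lemma}
\pf A member of $U(y)$ comes from conjugates $f_i'$ which move $y_i$ less than $3c$ for almost all $i$, and $u_iu_i^*=\Pi_{f_i'}$. By Lemma \ref{finite}, (\ref{trace}) holds for members of $U(y)$, and the ranges of any $4M$ members of $U(y)$ span a positive semidefinite subspace. Since $r\geq2$, the trace in (\ref{trace}) is weakly continuous in each of its $r$ arguments separately. Passing to the closure in one argument at a time gives (\ref{trace}) on $K(y)$.

Now let $u_1,\ldots,u_4\in K(y)$ and let $A$ be the block matrix $(u_j^*u_l)$. By (\ref{trace}), $A$ has no eigenvalue in $[-\beta,0)$. Each $u_j$ lies in the norm closed convex hull of $U(y)$. If $M$ members of $U(y)$ are chosen independently according to the weights of a convex combination, their average has mean square distance at most $B^2/M$ from that combination. This is Maurey's sampling argument. Hence there is an average $v_j$ of $M$ members of $U(y)$ with
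\[ |u_j-v_j|_y\leq2B/\sqrt M. \]
The matrix $A'=(v_j^*v_l)$ is positive semidefinite. Since $|(v,w)|\leq|v|_y|w|_y$, we have
\[ \|A-A'\|\leq16B^2/\sqrt M\leq\beta. \]
So every eigenvalue of $A$ is at least $-\beta$, and therefore at least 0. $\Box$

\bigskip

Let
\[ K_0=\{u\in K(x):0<|u^*x|<c\}. \]

\begin{lemma}\label{open}
The set $K_0\cap U$ is not empty. If $u\in K_0$, then the weak closure of $G_\delta u$ lies in $K_0$ for all small $\delta>0$.
\end{lemma}
\pf Since $f_i$ has bounded order and $\epsilon_i\to0$, we have $h(x_i,\fix(f_i))\to0$. Since $f_i$ is essential, the distance from $gx_i$ to $\fix(f_i)$ is unbounded for $g\in G_i$. It changes by at most $\epsilon_i$ when $g$ is multiplied on the right by an element of $S_i$. Hence $|u^*x|$ takes every nonnegative value on $U$, and in particular the value $c/2$.

Let $u\in K_0$, $t=|u^*x|$ and $\sigma=\frac12\min\{t,c-t\}$. If $g\in G_\delta$ and $v\in K(x)$, then
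\[ |(gv)^*x-v^*x|\leq B\,|g^{-1}x-x|_x\leq B(e^\delta-1), \]
which is less than $\sigma$ for small $\delta$. Now $u$ is in the weak closure of the set of $v\in U(x)$ with $|v^*x|<t+\sigma$, and $g$ maps this set into $U(x)$. So $gu\in K(x)$ and $t-\sigma\leq|(gu)^*x|\leq t+\sigma$. These conditions are weakly closed. $\Box$

\begin{lemma}\label{unb}
Let $\delta>0$. If $w\in V$ and $(w,x)>0$, then $(w,gx)$ is unbounded above for $g\in\langle G_\delta\rangle$. If $u\in K_0$, then $|u^*gx|$ is unbounded for $g\in\langle G_\delta\rangle$.
\end{lemma}
\pf Write $w=v-(w,x)x$ with $v\in x^\perp$. Lemma \ref{center} yields in the limit an element $g\in G$ with $h(x,gx)=\delta$ and $(v,gx)\geq0$. Thus $(w,gx)\geq\cosh\delta\,(w,x)$. Apply the same to $g^{-1}w$, and continue. For the second assertion take $w=uu^*x$. Then $(w,x)=|u^*x|^2>0$ and $(w,gx)\leq|u^*x|\,|u^*gx|$. $\Box$

\bigskip

In each of the two cases which follow we contradict the second assertion of Lemma \ref{unb}.

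\section{Case where there is no null vector}

Suppose that the ranges of any two members of $K_0$ span a positive definite subspace. For $u,v\in K_0$ let
\[ q(u,v)=\tr\big((u^*v)(v^*u)\big)\in Z. \]
The operator $uu^*-vv^*$ is self-adjoint and its range is positive definite. Hence
\begin{equation}\label{dist}
q(u,u)+q(v,v)-2q(u,v)=\tr\big((uu^*-vv^*)^2\big)>0
\end{equation}
unless $uu^*=vv^*$.

Since $Z$ is finite, we can choose $u\in K_0$ with $q(u,u)$ least. The use of a minimal element in a weak closure resembles an argument of Chevalier and Hrushovski \cite{CH}. Let $\delta$ be small as in Lemma \ref{open}. We claim that the set of operators
\[ O_\delta=\{g\,uu^*g^{-1}:g\in G_\delta\} \]
is finite.

If not, there are $u_1,u_2,\ldots\in G_\delta u$ for which the operators $u_ju_j^*$ are distinct. We may assume that $u_j$ converges weakly to some $v$, and $v\in K_0$ by Lemma \ref{open}. Since $q(u_j,u_j)=q(u,u)$, inequality (\ref{dist}) shows that for $j\neq l$ the number $q(u_j,u_l)$ belongs to the finite set $\{z\in Z:z<q(u,u)\}$. Letting first $j$ and then $l$ tend to $\infty$, we obtain $q(v,v)<q(u,u)$. This contradicts the choice of $u$ and proves the claim.

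The finite sets $O_\delta$ shrink as $\delta$ decreases, so $O_{2\delta}=O_\delta$ for some $\delta>0$. Conjugation by an element of $G_\delta$ maps $O_\delta$ into $O_{2\delta}$. Therefore $\langle G_\delta\rangle$ permutes $O_\delta$, and
\[ |u^*gx|^2=(g^{-1}uu^*gx,x) \]
takes only finitely many values on this group. This contradicts Lemma \ref{unb}. $\Box$

\section{Case where there is a null vector}

By Lemma \ref{psd}, in the remaining case there are $v,v'\in K_0$ whose ranges span a subspace containing a vector $\nu\neq0$ with $(\nu,\nu)=0$.

A null vector in a positive semidefinite subspace is orthogonal to the whole subspace. So Lemma \ref{psd} has the following consequence.
\begin{equation}\label{perp}
\begin{array}{c}\mbox{If $z$ is admissible and $U(x)\subset U(z)$,}\\ \mbox{then $u^*\nu=0$ for all $u\in U(z)$.}\end{array}
\end{equation}
Choose $\delta$ as in Lemma \ref{open} for both $v$ and $v'$. If $g\in G_\delta$, then Lemma \ref{psd}, applied to $v,v',gv,gv'$, shows that the null vectors $\nu$ and $g\nu$ are orthogonal and hence proportional. Thus the group $G'=\langle G_\delta\rangle$ preserves the line $\RR\nu$.

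We represent $\HH$ as the upper half space of pairs $[\xi,t]$, with $\xi$ in a Hilbert space and $t>0$, in such a way that $\nu$ corresponds to $\infty$ and $x=[0,1]$. Then $G'$ acts by similarities. If $u^*\nu=0$, then
\begin{equation}\label{affine}
u^*[\xi,t]=\alpha(\xi)/t
\end{equation}
for an affine map $\alpha$ with values in $\RR^k$.

We first find a dilation in $G'$ whose axis passes near $x$. There is a vector $w\in V$ with
\[ (w,[\xi,t])=(4-|\xi|^2-t^2)/t. \]
By Lemma \ref{unb} some $g\in G'$ satisfies $(w,g^{-1}x)>12$. Then $g^{-1}x=[\xi_1,\lambda]$ with $|\xi_1|<2$ and $\lambda<1/3$. The similarity $g^{-1}$ has ratio $\lambda$, so it fixes a boundary point $\xi_0$ with $|\xi_0|\leq|\xi_1|/(1-\lambda)<3$. The vertical line $\ell$ over $\xi_0$ is invariant under $g$ and contains a point $y$ with $h(x,y)<{\rm arcsinh}\,3<2$. By (\ref{affine}),
\begin{equation}\label{contract}
u^*gz=\lambda\,u^*z\qquad\mbox{whenever $z\in\ell$ and $u^*\nu=0$.}
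\end{equation}

The set $U(x)$ is bounded, and its members satisfy $u^*\nu=0$ by (\ref{perp}). Hence $U(x)\subset U(z)$ for $z=g^jy$ with $j$ large. Fix such a point $z$. It is admissible, so by (\ref{perp}) the identity (\ref{contract}) holds for all $u\in U(z)$.

\begin{lemma}\label{onaxis}
If $u\in U$ and $u^*\nu=0$, then $u^*z=0$.
\end{lemma}
\pf Let $z_i$ and $g_i$ represent $z$ and $g$. Let $D_i$ be the set of conjugates $f'$ of $f_i$ in $G_i$ with
\[ \sinh h(z_i,\fix(f'))\leq c. \]
It is finite because $G_i$ is discrete. Let $m_i$ and $m_i'$ be the largest values of $\sinh h(z_i,\fix(f'))$ for $f'$ in $D_i$ and in $g_i^{-1}D_ig_i$, respectively, and let both be 0 if $D_i$ is empty. Every sequence $f_i'\in D_i$ gives a member of $U(z)$. So (\ref{contract}) implies that
\[ \lim m_i'\leq\lambda\lim m_i\leq\lambda c<c. \]
Hence $g_i^{-1}D_ig_i\subset D_i$ for almost all $i$. These sets have the same finite number of elements, so they are equal and $m_i'=m_i$. Therefore $\lim m_i=0$. Thus if $u\in U$ and $|u^*z|<c$, then $u^*z=0$.

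Now let $u\in U$ with $u^*\nu=0$. Then $g^{-j}u\in U$ and $(g^{-j}u)^*z=\lambda^ju^*z$ by (\ref{contract}). For large $j$ this vector has length less than $c$, and so it vanishes. $\Box$

\bigskip

Finally take $u\in K_0\cap U$. Then $u^*\nu=0$, and for each $\gamma\in G'$ the same is true of $\gamma^{-1}u$. By Lemma \ref{onaxis} the point $\gamma z$ lies in $\ker u^*$. Consequently
\[ |u^*\gamma x|\leq\sinh h(\gamma x,\gamma z)=\sinh h(x,z) \]
for all $\gamma\in G'$, which contradicts Lemma \ref{unb}. This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{two}. $\Box$

\section{Proofs for the corollaries}

\noindent{\bf Proof for Corollary \ref{growth}.} We may assume that $I\in S$. For a finite symmetric set $T\subset\MM(n)$ containing $I$, let $\Lambda(T)=\inf_y\max_{g\in T}h(y,gy)$. We use two results of Breuillard and Fujiwara \cite{BF}. First, $\Lambda(T^N)\geq\frac12\sqrt N\,\Lambda(T)$, since $\HH^n$ is a CAT(0) space. Second, there are constants $\Lambda_0$ and $N_0$ such that if $\Lambda(T)>\Lambda_0$ and $T$ preserves no pair of boundary points, then two elements of $T^{N_0}$ freely generate a free semigroup. These constants depend only on the Gromov hyperbolicity constant, which is the same for all $\HH^n$.

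By Theorem \ref{main}, $\Lambda(S)\geq c_k$. We may therefore apply the second result to $T=S^N$, where $N$ is the least integer greater than $(2\Lambda_0/c_k)^2$. $\Box$

\bigskip

\noindent{\bf Proof for Corollary \ref{salem}.} The spectral radius of $g$ is $e^l$, where $l$ is its translation length. The reflection $f$ in $r^\perp$ preserves the lattice, so $\langle f,g\rangle$ is discrete. If the axis of $g$ is perpendicular to $r^\perp$, then $(r,gr)=(r,r)\cosh l$ is an integer, and $\cosh l\geq3/2$. Otherwise $f$ does not preserve the axis, and $\langle f,g\rangle$ is nonelementary. Theorem \ref{two}, applied at the point where the axis crosses $r^\perp$, gives $l\geq c_1$. $\Box$

\end{document}
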